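\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bH}{\mathbb H}
\newcommand{\bE}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ut}{\underline t}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
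\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[Integral Cohomology of Moduli of Parabolic Bundles]{The Integral Cohomology Ring of Moduli Spaces of Rank 2 Parabolic Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
\vspace{0.2in}

We determine the cohomology ring, with integer coefficients, of the moduli space of rank 2 parabolic bundles with fixed determinant, for every genus, every positive number of parabolic points and every choice of weights. For generic weights we give generators, a complete set of relations governed by one recursion, and a basis over $\ZZ$. For the other weights, where reducible representations occur, the ring is a split square-zero extension built from the kernel and cokernel of an explicit map. This extends a theorem of Street, which treats rational coefficients, genus zero and an odd number of weights equal to $1/4$.

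\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g\geq0$ with $n\geq1$ marked points, and let $\ut=(t_1,\ldots,t_n)\in(0,\frac12)^n$. Write $\widetilde\cR_{g,n}(\ut)$ for the space of tuples $(S_1,\ldots,S_{2g},T_1,\ldots,T_n)$ in $\SU(2)$ with
$$\prod_{j=1}^g[S_{2j-1},S_{2j}]\cdot\prod_{k=1}^nT_k=1,\qquad \Tr T_k=2\cos(2\pi t_k),$$
and $\cR_{g,n}(\ut)$ for its quotient by conjugation. This is the moduli space of semistable rank 2 parabolic bundles with fixed determinant \cite{MS}. Putting $-1$ on the right of the first equation gives no new spaces, since $T_n$ can be replaced by $-T_n$. The weights are \emph{generic} if no sum $\sum\pm t_k$ is an integer, and then $\cR_{g,n}(\ut)$ is a compact manifold. When all weights are $1/4$ we write $\cR_{g,n}$; these weights are generic exactly when $n$ is odd.

Street \cite{Street} found a recursive presentation of $H^*(\cR_{0,n};\QQ)$ for odd $n$. With coefficients of characteristic zero, much more is now known. Kronheimer and Mrowka \cite{KM} wrote the genus zero relations as products of linear forms, and Xie and Zhang \cite{XZ1,XZ2} treated $\cR_{g,n}$ for odd $n$ in every genus, both as part of computations of instanton homology. Earl and Kirwan \cite{EK} had shown that generalized Mumford relations are rationally complete in any rank. Over $\ZZ$, the method of Atiyah and Bott gives generators and the absence of torsion in the smooth case \cite{AB,Nitsure}, and Hausmann and Knutson \cite{HK} computed the ring for polygon spaces, which correspond to $g=0$ and small generic weights. For the non-parabolic moduli space, Scaduto and Stoffregen \cite{SS} computed the mod 2 ring in low genus and raised the problem of finding a recursive presentation. Here we compute $H^*(\cR_{g,n}(\ut);\ZZ)$ with no condition on $g$, $n\geq1$ or $\ut$.

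To state the result, put $[n]=\{1,\ldots,n\}$ and
$$\bB=\ZZ[u,y_1,\ldots,y_{n-1}]/(y_k^2-uy_k)\otimes{\wedge}^*[\psi_1,\ldots,\psi_{2g}],\qquad \gamma_j=\psi_{2j-1}\psi_{2j},\quad\gamma=\sum_j\gamma_j,$$
where $u$ and the $y_k$ have degree 2 and the $\psi_j$ have degree 3. Let $a$ be a further variable of degree 2. Define $e_i\in(\bB\otimes\QQ)[a]$ by $e_0=1$, $e_i=0$ for $i<0$, and
\begin{equation}\label{recursion}
(i+1)e_{i+1}=(a-2iu)e_i+u\bigl(a-(i-1)u\bigr)e_{i-1}+\gamma e_{i-2}.
\end{equation}
The series $e(s)=\sum e_is^i$ satisfies
\begin{equation}\label{addition}
e(s)e(s')=e(s'')\prod_{j=1}^g\Bigl(1-\gamma_j\frac{ss's''}{1+us''}\Bigr),\qquad s''=s+s'+uss'
\end{equation}
(see the appendix). So $\bA=\bigoplus_{i\geq0}\bB e_i$ is a ring. It is the $\bB$-algebra with generators $e_1=a,e_2,\ldots$ and relations \eqref{addition}, since these express each $e_ie_j$ as a $\bB$-linear combination of the $e_k$.

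We work with Laurent series in $z^{-1}$, where $z$ has degree 2, and write $\Res$ for the coefficient of $z^{-1}$. Put $\Phi=e(z^{-1})$, $D=z(z+u)$ and $D'=2z+u$. Let $\Omega_g$ be the set of the $4^g$ products $\omega_1\cdots\omega_g$ with
$$\omega_j\in\{D,\ \psi_{2j-1},\ \psi_{2j},\ D'-\gamma_j/D\}.$$
For $I\subset[n-1]$ put $t_I=\sum_{k\in I}t_k-\sum_{k\in[n-1]\setminus I}t_k$ and
\begin{equation}\label{P}
P_I=\Phi\cdot(z+u)^{\floor{t_n-t_I}}\,z^{\floor{-t_n-t_I}}\prod_{k\in I}(z+u-y_k).
\end{equation}
The relations say that every $P_I\omega$ is a polynomial in $z$.

\begin{thm}\label{thm_main}
For any $g\geq0$, $n\geq1$ and $\ut\in(0,\frac12)^n$, the elements
\begin{equation}\label{relations}
\Res(z^iP_I\omega),\qquad i\geq0,\quad I\subset[n-1],\quad\omega\in\Omega_g,
\end{equation}
are a basis over $\ZZ[u]$ of an ideal $\cI(\ut)\subset\bA$, and
$$\bH:=\bA/\cI(\ut)\cong H^*_{\SO(3)}\bigl(\widetilde\cR_{g,n}(\ut);\ZZ\bigr).$$
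In particular $H^*(\cR_{g,n}(\ut);\ZZ)\cong\bH$ for generic weights. The group $\bH$ is free, with the basis $\cS_{g,n}(\ut)$ constructed in \S\ref{sec_basis}.
\end{thm}

For the remaining weights, let $\cW$ be the set of $I\subset[n-1]$ for which $\ell_I=-t_n-t_I$ is an integer. Put $\Lambda={\wedge}^*[\eta_1,\ldots,\eta_{2g}]$, with $\eta_j$ of degree 1, and $\theta=\sum_j\eta_{2j-1}\eta_{2j}$. Each $I\in\cW$ gives a homomorphism $\ev_I:\bH\to\Lambda[u]$ of $\ZZ[u]$-algebras, with
$$a\mapsto\ell_Iu+2\theta,\qquad\psi_j\mapsto u\eta_j,\qquad y_k\mapsto0\ \ (k\in I),\qquad y_k\mapsto u\ \ (k\notin I).$$

\begin{thm}\label{thm_singular}
Let $K$ and $C$ be the kernel and cokernel of $\ev=(\ev_I):\bH\to\bigoplus_{I\in\cW}\Lambda[u]/\Lambda$. There is a ring isomorphism
$$H^*(\cR_{g,n}(\ut);\ZZ)\cong K\oplus\partial C.$$
Here $K$ is a subring of $\bH$, $\partial C$ is a copy of $C$ with degrees raised by one, $\partial c\cdot\partial c'=0$, and $\partial(c_I)_I\cdot k=\partial(c_I\ev_I(k))_I$ for $k\in K$.
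\end{thm}

In each degree $\ev$ is an explicit finite integer matrix. We do not give a closed formula for its cokernel at arbitrary weights, and there can be torsion (Example \ref{ex_torsion}). For $\cR_{0,n}$ we go further. When $n=2m+1$, we recover Street's presentation and show that it holds in odd characteristic $p$ exactly when $p\geq m$. When $n$ is even, we show that there is no torsion and find the odd Betti numbers.

The relations are Chern classes of index bundles, following Mumford, and we prove that they are complete one unstable stratum at a time, following Kirwan \cite{Kirwan}. For generic weights and after tensoring with $\QQ$, this is an explicit form of the rank 2 case of \cite{EK}. Generating functions like $\Phi$ go back to Zagier \cite{Zagier}. The basis comes from two recursions, in $g$ and in $n$, in which relations for a smaller moduli space become basis elements for a larger one. They are algebraic versions of the Morse decompositions of Thaddeus \cite{Thaddeus} and Kirk and Klassen \cite{KK}. Comparing a singular quotient with equivariant cohomology is also a known technique \cite{CLM,Baird}. It gives $H^*(\cR_{g,n}(\ut);\ZZ)$ only as an extension of $K$ by $\partial C$, and we use Dehn twists to split this extension as a ring.

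\section{Preliminaries}

Cohomology has integer coefficients unless we say otherwise. Let $x_1,\ldots,x_n$ be the marked points, $\sigma\in H^2(\Sigma)$ the orientation class, and $h_1,\ldots,h_{2g}$ the standard basis of $H^1(\Sigma)$, with $h_{2j-1}h_{2j}=\sigma$.

\subsection{Moduli Spaces}\mbox{}

\noindent\textbf{Stable Parabolic Bundles.} Fix lines $F_k\subset E_{x_k}$ in the smooth bundle $E=\Sigma\times\CC^2$. Give $F_k$ weight $t_k$ and the quotient weight $-t_k$. Let $\cC$ be the affine space of holomorphic structures on $E$ inducing the standard one on $\det E$. Let $\cG$ be the group of determinant 1 automorphisms of $E$ preserving the $F_k$, divided by $\pm1$.

The \emph{type} of a line subbundle $L$ is $\tau=(\lambda,J)$, where $\lambda=\deg L$ and $J=\{k\in[n]:L_{x_k}=F_k\}$. We set
$$\mu(\tau)=\lambda+\sum_{k\in J}t_k-\sum_{k\notin J}t_k,\qquad d_\tau=2\lambda+|J|+g-1,\qquad\bar\tau=(-\lambda,[n]\setminus J),$$
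and call $\mu(\tau)$ the slope. If $\mu(\tau)>0$ then $2\lambda+|J|>0$, so $d_\tau\geq g$. The \emph{split family} of type $\tau$ consists of the bundles $L\oplus L^{-1}$ with summands of types $\tau$ and $\bar\tau$. Taking the automorphisms $\CC^*/\pm1$ into account, its base is $\Pic^\lambda(\Sigma)\times B\U(1)$. We use the following form of the Harder--Narasimhan stratification \cite{AB,Nitsure,Boden}.

\begin{thm}\label{thm_strata}
Let $\ut$ be generic. A bundle in $\cC$ has at most one line subbundle of positive slope, and the set $\cC^s$ of bundles with none is open. For $\mu(\tau)>0$, the bundles with a subbundle $L$ of type $\tau$ form a locally closed complex submanifold $\cC_\tau$ of codimension $d_\tau$, with normal space $H^1(\Sigma,L^{-2}(-\sum_{k\in J}x_k))$. Its closure meets only $\cC_\tau$ and strata of larger slope. Its homotopy quotient by $\cG$ is equivalent to the base of the split family of type $\tau$.
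\end{thm}

The references let the determinant vary. The statements about submanifolds pass to $\cC$ because adding a scalar $(0,1)$-form to a holomorphic structure does not change its stratum. For the last statement, $\cG$ is transitive on smooth subbundles of type $\tau$ and the extension data are contractible. What is left is the action of $\mathrm{Map}(\Sigma,\CC^*)/\pm1$ on holomorphic structures on $L$.

\vspace{8pt}
\noindent\textbf{Representation Varieties.} Let $V(\ut)\subset\widetilde\cR_{g,n}(\ut)$ be the subset where $T_n=\diag(e^{2\pi it_n},e^{-2\pi it_n})$. The circle $\U(1)$ of diagonal matrices modulo $\pm1$ acts on it, and
$$V(\ut)/\U(1)=\cR_{g,n}(\ut),\qquad H^*_{\U(1)}(V(\ut))=H^*_{\SO(3)}(\widetilde\cR_{g,n}(\ut)).$$
The action is free away from the fixed set $Z$ of diagonal tuples. This set is the disjoint union of $2g$-tori $Z_I$, $I\in\cW$, where $I$ records which of $T_1,\ldots,T_{n-1}$ have first entry $e^{2\pi it_k}$.

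A tuple gives a flat bundle on the punctured surface. Near $x_k$ this has a unitary frame, unique up to a constant diagonal matrix, in which the connection form is $\diag(it_k,-it_k)\,d\vartheta$. Extending the bundle by this frame, with $F_k$ spanned by the first vector, gives a parabolic bundle. We orient the loops so that $F_k$ corresponds to the eigenvalue $e^{2\pi it_k}$. The construction is equivariant and is continuous in the tuple and the weights, so it defines a homomorphism
$$\kappa:H^*(B\cG)\to H^*_{\U(1)}(V(\ut)).$$
Over $Z_I$ it gives the split family of type $\tau_I=(\ell_I,I\cup\{n\})$. For generic weights $\cG$ acts freely on $\cC^s$, and the construction gives a homeomorphism $\cR_{g,n}(\ut)\cong\cC^s/\cG$ \cite{MS,Biquard}. In that case $\kappa$ is the restriction $H^*_\cG(\cC)\to H^*_\cG(\cC^s)$.

\subsection{Universal Bundles and Generators for Cohomology}

Since $-1$ acts trivially on $E\otimes F_n^{-1}$, this bundle defines a universal bundle $\bE$ on $B\cG\times\Sigma$. It has line subbundles $\mathbf F_k\subset\bE_{x_k}$ with $\mathbf F_n$ trivial, and $\det\bE$ is pulled back from $B\cG$. Define classes on $B\cG$ by
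\begin{equation}\label{classes}
c_1(\bE)=u,\qquad c_2(\bE)=a\sigma+\sum_j\psi_jh_j,\qquad c_1(\mathbf F_k)=y_k.
\end{equation}
Thus $y_n=0$ and $y_k^2=uy_k$. On a split family, $\bE=\cM_1\oplus\cM_2$ with $\mathbf F_n$ in $\cM_1$, and
\begin{equation}\label{split}
c_1(\cM_1)=\eta+\ell\sigma,\qquad c_1(\cM_2)=u-\eta-\ell\sigma,\qquad\eta=\sum_j\eta_jh_j,\quad\ell=\pm\lambda.
\end{equation}
The cohomology of the base is $\Lambda[u]$. As $\eta^2=-2\theta\sigma$, restriction to the split family of type $\tau$ is a map $\ev_\tau$ with $a\mapsto\ell u+2\theta$ and $\psi_j\mapsto u\eta_j$. For $\tau=\tau_I$ it is the map $\ev_I$ of the introduction.

For a virtual bundle $W$ of rank $r$ write $c_z(W)=\sum_ic_i(W)z^{r-i}$, and let $\pi_!$ be the index along $\Sigma$. Let $\cL$ be a Poincar\'e bundle on $\Pic^\lambda(\Sigma)\times\Sigma$ with $c_1(\cL)=\lambda\sigma+\sum\xi_jh_j$. The following is proved in the appendix.

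\begin{lemma}\label{lem_grr}
In the rational cohomology of $B\cG\times\Pic^\lambda(\Sigma)$,
$$c_z\bigl(-\pi_!(\cL^{-1}\otimes\bE)\bigr)=\Phi D^{\lambda-1}\prod_{j=1}^g\Bigl(D-\psi_{2j-1}\xi_{2j}-\xi_{2j-1}\psi_{2j}+(D'-\gamma_j/D)\xi_{2j-1}\xi_{2j}\Bigr).$$
\end{lemma}

\begin{prop}\label{prop_ambient}
$H^*(B\cG)\cong\bA$, with $e_i=c_i(-\pi_!\bE-(g-1)\bE_{x_n})$.
\end{prop}
\begin{proof}
We follow \cite[\S2]{AB}. Since $c_z(\bE_{x_n})=D$, Lemma \ref{lem_grr} with $\lambda=0$ shows that these integral classes are given rationally by \eqref{recursion}. Suppose first that $n=1$. Then $B\cG$ fibers over $B\U(1)$, whose cohomology is $\ZZ[u]$, with fiber the space of based maps $\Sigma\to B\SU(2)$. That space fibers over $\SU(2)^{2g}$, whose cohomology is the exterior algebra on the $\psi_j$, with fiber $\Omega\SU(2)$. On $\Omega\SU(2)$ the class $a$ generates $H^2$, and \eqref{recursion} gives $e_i=a^i/i!$. These elements are a basis of $H^*(\Omega\SU(2))$. Two applications of the Leray--Hirsch theorem show that the $e_i$ are a basis of $H^*(B\cG)$ over $\bB$. Each further marked point replaces $B\cG$ by the projective bundle of $\bE_{x_k}$, which adjoins $y_k$ subject to $y_k^2=uy_k$. There is no torsion, so the products are determined rationally.
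\end{proof}

In particular Lemma \ref{lem_grr} holds over $\ZZ$.

\section{Relations in the Cohomology Ring}

\subsection{The Relations Attached to a Type}

For $\tau=(\lambda,J)$ put
$$Q_\tau=\Phi D^{\lambda-1}\prod_{k\in J}(z+u-y_k),$$
and let $\cI_\tau$ be the $\ZZ[u]$-span of the $4^g$ elements $\Res(Q_\tau\omega)$, $\omega\in\Omega_g$. Let $\bE_J$ be the sheaf of sections of $\bE$ whose value at $x_k$ lies in $\mathbf F_k$ for $k\in J$, and put $W_\tau=-\pi_!(\cL^{-1}\otimes\bE_J)$. Each $k\in J$ contributes a factor $c_z(\bE_{x_k}/\mathbf F_k)=z+u-y_k$. So Lemma \ref{lem_grr} gives
\begin{equation}\label{mumford}
\Res c_z(W_\tau)=\sum_{\omega\in\Omega_g}\pm\Res(Q_\tau\omega)\,\xi_\omega,
\end{equation}
where $\xi_\omega$ runs through the monomial basis of $H^*(\Pic^\lambda(\Sigma))$.

\begin{lemma}\label{lem_key}
Let $\ut$ be generic and $\mu(\tau)>0$.
\begin{enumerate}[(i)]
\item $\cI_\tau$ restricts to zero on the union of $\cC^s$ and the strata $\cC_{\tau'}$ with $\tau'\neq\tau$ and $\mu(\tau')\leq\mu(\tau)$.
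\item The equivariant Euler class $\varepsilon_\tau\in\Lambda[u]$ of the normal bundle of $\cC_\tau$ has leading term $\pm u^{d_\tau}$. The map $\ev_\tau$ sends the $4^g$ generators of $\cI_\tau$ to a $\ZZ[u]$-basis of $\varepsilon_\tau\Lambda[u]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that a line bundle of degree $\lambda$ has a nonzero map to $E_J$, for some bundle $E$ in $\cC$. Let $\tau'=(\lambda',J')$ be the type of the saturation of its image in $E$. The map to $E$ vanishes at $x_k$ for $k\in J\setminus J'$, so $\lambda'\geq\lambda+|J\setminus J'|$. Hence
$$\mu(\tau')-\mu(\tau)\geq\sum_{k\in J\setminus J'}(1-2t_k)+\sum_{k\in J'\setminus J}2t_k.$$
It follows that $\tau'=\tau$ or $\mu(\tau')>\mu(\tau)$, and $E$ lies in $\cC_{\tau'}$. On the union in (i) there is thus no such map, and $W_\tau$ is a vector bundle there. So $c_z(W_\tau)$ is a polynomial, and \eqref{mumford} vanishes.

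(ii) On the split family let $\cM$ be the summand of type $\tau$ and $\cM'$ the other one. Write $c_1(\cM)=v+\zeta+\lambda\sigma$ and $c_1(\cM')=v'-\zeta-\lambda\sigma$, where $\zeta=\pm\eta$ and $\{v,v'\}=\{0,u\}$. Then $\bE_J=\cM\oplus\cM'(-\sum_Jx_k)$. Formula \eqref{line} of the appendix, whose notation we use, gives
$$c_z(W_\tau)=(z+v)^{g-1}\exp\Bigl(\frac{\theta(\zeta-\xi)}{z+v}\Bigr)\cdot(z+v')^{d_\tau}\exp\Bigl(\frac{\theta(\zeta+\xi)}{z+v'}\Bigr).$$
The second factor is a polynomial in $z$, since $d_\tau\geq g$. The first is a polynomial plus $\Delta/(z+v)$, where $\Delta=\theta(\zeta-\xi)^g/g!=\prod_{j=1}^{2g}(\zeta_j-\xi_j)$. As $\Delta\xi_j=\Delta\zeta_j$, we get
$$\Res c_z(W_\tau)=\Delta\cdot(v'-v)^{d_\tau}\exp\bigl(4\theta/(v'-v)\bigr).$$
By \eqref{line} again, the factor after $\Delta$ is the top Chern class of the normal bundle $-\pi_!(\cM^{-1}\cM'(-\sum_Jx_k))$. The coefficients of the $\xi_\omega$ in $\Delta$ are, up to sign, the monomial basis of $\Lambda$. Comparing with \eqref{mumford} finishes the proof.
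\end{proof}

\begin{prop}\label{prop_generic}
For generic weights $\kappa$ is onto, and its kernel is $\bigoplus_{\mu(\tau)>0}\cI_\tau$.
\end{prop}
\begin{proof}
List the types of positive slope as $\tau_1,\tau_2,\ldots$ with nondecreasing slopes. The sets $U_i=\cC^s\cup\cC_{\tau_1}\cup\cdots\cup\cC_{\tau_i}$ are open. Since $\varepsilon_{\tau_i}$ is not a zero divisor, the Gysin sequence shows that $H^*_\cG(U_i)\to H^*_\cG(U_{i-1})$ is onto, and that restriction to $\cC_{\tau_i}$ maps its kernel isomorphically onto $\varepsilon_{\tau_i}\Lambda[u]$. By Lemma \ref{lem_key}, $\cI_{\tau_i}$ maps isomorphically onto this kernel. By induction the kernel of $H^*_\cG(U_i)\to H^*_\cG(\cC^s)$ is $\cI_{\tau_1}\oplus\cdots\oplus\cI_{\tau_i}$. Finally $d_{\tau_i}\to\infty$, so in a fixed degree $H^*_\cG(U_i)$ agrees with $\bA$ for large $i$.
\end{proof}

From now on $\cI(\ut)$ denotes the $\ZZ[u]$-span of the elements \eqref{relations}.

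\begin{lemma}\label{lem_span}
For all weights, $\cI(\ut)=\bigoplus_{\mu(\tau)>0}\cI_\tau$, and the elements \eqref{relations} are a $\ZZ[u]$-basis.
\end{lemma}
\begin{proof}
The types of positive slope keep positive slope under a small generic change of the weights. So the sum is direct and free on the $\Res(Q_\tau\omega)$, by Proposition \ref{prop_generic} and Lemma \ref{lem_key}. Fix $I\subset[n-1]$, and put $p=\floor{t_n-t_I}$ and $p'=\floor{-t_n-t_I}$. The type $(\lambda,I)$ has positive slope when $\lambda>p$, and $(\lambda,I\cup\{n\})$ does when $\lambda>p'$. The corresponding series $Q_\tau$ are the products of $P_I$ with
$$1,\ z+u,\ D,\ (z+u)D,\ \ldots\quad\text{if }p=p',\qquad\quad 1,\ z,\ D,\ zD,\ \ldots\quad\text{if }p=p'+1.$$
These are the only cases, and either list is a basis of $\ZZ[u,z]$ over $\ZZ[u]$.
\end{proof}

\subsection{Weights on a Wall}

\begin{prop}\label{prop_wall}
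For all weights $\kappa$ is onto, and its kernel is $\cI(\ut)$.
\end{prop}
\begin{proof}
We may assume that $\ut$ is not generic. Choose $\epsilon>0$ with $t_n\pm\epsilon\in(0,\frac12)$ and with $2\epsilon$ less than every positive slope. Let $\ut^\pm$ be obtained by replacing $t_n$ with $t_n\pm\epsilon$. These weights are generic. Put $\tau_I^+=\tau_I$ and $\tau_I^-=\bar\tau_I$. The types of positive slope for $\ut^\pm$ are those for $\ut$ together with the $\tau_I^\pm$, $I\in\cW$, and the latter have the smallest slope $\epsilon$. So
$$\cI(\ut^\pm)=\cI(\ut)\oplus\mathcal J^\pm,\qquad\mathcal J^\pm=\bigoplus_{I\in\cW}\cI_{\tau_I^\pm}.$$
By Lemma \ref{lem_key}, the map $(\ev_I)_{I\in\cW}$ kills $\cI(\ut)$ and sends $\mathcal J^\pm$ isomorphically onto $\bigoplus_I\varepsilon_{\tau_I^\pm}\Lambda[u]$.

The union of the spaces $V(t_1,\ldots,t_{n-1},s)$ over $0<s<\frac12$ is the cross-section, over the open alcove, of the quasi-Hamiltonian space of tuples $(S_1,\ldots,S_{2g},T_1,\ldots,T_{n-1})$. By the cross-section theorem \cite[\S7]{AMM}, it is a symplectic manifold of dimension $6g+2n-4$, and a nonzero multiple of $s$ is a moment map for the circle action. Thus $s$ is a Morse--Bott function. On the compact set $N=\{|s-t_n|\leq\epsilon\}$ its critical set is $Z$, and $\kappa$ is defined with values in $H^*_{\U(1)}(N)$.

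Up to equivariant homotopy, $N$ is obtained from $V(\ut^\pm)$ by attaching a disk bundle over each $Z_I$. The two bundles over $Z_I$ are complex, and their sum is the normal bundle. Their Euler classes $\varepsilon_I^\pm\in\Lambda[u]$ have nonzero integer leading coefficients, so they are not zero divisors. Hence restriction to $Z$ maps
$$\mathcal K^\pm=\ker\bigl(H^*_{\U(1)}(N)\to H^*_{\U(1)}(V(\ut^\pm))\bigr)$$
isomorphically onto $\bigoplus_I\varepsilon_I^\pm\Lambda[u]$.

Proposition \ref{prop_generic} gives $\kappa(\cI(\ut^\pm))\subset\mathcal K^\pm$. Therefore $\kappa(\cI(\ut))=0$, and $\varepsilon_I^\pm$ divides $\varepsilon_{\tau_I^\pm}$. The degrees of $\varepsilon_I^+$ and $\varepsilon_I^-$ add up to the codimension $4g+2n-4$ of $Z_I$, which equals $2d_{\tau_I}+2d_{\bar\tau_I}$. So the quotients have degree zero. They are $\pm1$, because $\varepsilon_{\tau_I^\pm}$ has leading coefficient $\pm1$. Thus $\kappa$ maps $\mathcal J^+$ isomorphically onto $\mathcal K^+$. With Proposition \ref{prop_generic} for $\ut^+$, this gives $\bA/\cI(\ut)\cong H^*_{\U(1)}(N)$.

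As $\epsilon\to0$, the compact sets $N$ shrink to the real algebraic set $V(\ut)$. The result follows from the continuity of \v Cech cohomology.
\end{proof}

\section{Betti Numbers and an Integral Basis}\label{sec_basis}

This section uses only the structure of $\bA=\bA_{g,n}$ as a free $\bB$-module on the symbols $e_i$. We regard $\bA_{g-1,n}$ and $\bA_{g,n-1}$ as subgroups of $\bA_{g,n}$ by keeping the names of all symbols. For the induction we allow the last weight $t_n$ to be any real number, and define $P_I$ and $\cI=\cI_{g,n}$ by the same formulas. Note that $\cI$ contains $\Res(fP_I\omega)$ for all $f\in\ZZ[u,z]$.

Put $\nu(I)=\floor{t_n-t_I}+\floor{-t_n-t_I}+|I|+1$, so that $\Res P_I$ has degree $2\nu(I)$, and put
\begin{equation}\label{poincare}
\chi_{g,n}=\frac{(1+q^2)^{n-1}(1+q^3)^{2g}-q^{2g}(1+q)^{2g}\sum_Iq^{2\nu(I)}}{(1-q^2)^2}.
\end{equation}
For $t_n\in(0,\frac12)$, Lemma \ref{lem_span} shows that $\chi_{g,n}$ is the Poincar\'e series of $\bH\otimes\QQ$. When $n=2m+1$ and all weights are $1/4$, every $\nu(I)$ equals $m$, and \eqref{poincare} is the formula in \cite[\S3]{Street}.

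Define a list $\cS_{g,n}(\ut)$ of elements of $\bA_{g,n}$ by the following rules.
\begin{enumerate}[(a)]
\item If $g\geq1$, it consists of the products of $\cS_{g-1,n}(\ut)$ with $1$, $\psi_{2g-1}$, $\psi_{2g}$ and $\gamma_g$, and the elements $\Res(z^iP_I\omega)$ with $i\in\{0,1\}$, $I\subset[n-1]$ and $\omega\in\Omega_{g-1}$.
\item If $g=0$ and $n\geq2$, let the superscript $\pm$ refer to the $n-1$ weights $(t_1,\ldots,t_{n-2},t_n\pm t_{n-1})$. The list consists of $\cS^+$, of $y_{n-1}\cS^-$, and of the elements $\Res P_I^+$ for those $I\subset[n-2]$ with $P_I^-=zP_I^+$.
\item If $g=0$ and $n=1$, it is $1,u,u^2,\ldots$ when $t_1\in\ZZ$, and is empty otherwise.
\end{enumerate}

\begin{prop}\label{prop_basis}
The list $\cS_{g,n}(\ut)$ spans $\bA/\cI$ over $\ZZ$, and its generating function by degree is $\chi_{g,n}$.
\end{prop}
\begin{proof}
We use induction, and write $M$ for the subgroup of $\bA$ generated by $\cS_{g,n}(\ut)$ and $\cI$.

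In case (c), $\nu=\nu(\emptyset)$ is 1 if $t_1\in\ZZ$ and 0 otherwise. The element $\Res(z^iP_\emptyset)$ is $e_{\nu+i}$ plus a $\ZZ[u]$-combination of earlier $e_j$. Both assertions follow.

In case (b), write $y=y_{n-1}$ and $X=z+u$. Fix $I\subset[n-2]$ and put $I'=I\cup\{n-1\}$. Since $0<2t_{n-1}<1$, formula \eqref{P} shows that there are a series $Q$ and exponents $b,c\in\{0,1\}$ with
$$P_I=X^bz^cQ,\qquad P_{I'}=(X-y)Q,\qquad P_I^+=X^bQ,\qquad P_I^-=z^cQ.$$
Then $yP_I^-=X^{1-b}P_I-z^cP_{I'}$. So $y\cI^-\subset\cI$, and by induction $y\bA_{0,n-1}\subset M$. Modulo $y$ we have $P_I=z^cP_I^+$ and $P_{I'}=X^{1-b}P_I^+$. So $M$ contains $\Res(fP_I^+)$ for all $f$ in the ideal $(z^c,X^{1-b})$ of $\ZZ[u,z]$. This is the unit ideal unless $(b,c)=(0,1)$. In that case the quotient is $\ZZ$, and $\Res P_I^+$ is on our list. Hence $\cI^+\subset M$, and by induction $\bA_{0,n-1}\subset M$. Thus $M=\bA$. If $\Res Q$ has degree $2\nu$, the contribution of $I$ to $\chi_{0,n}-\chi^+-q^2\chi^-$ is
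$$q^{2\nu}(q^{2b}-q^2)(1-q^{2c})/(1-q^2)^2.$$
This is $q^{2\nu}$ if $(b,c)=(0,1)$ and zero otherwise, as required.

In case (a), $\cI$ contains $\psi_{2g-1}\cI_{g-1,n}$ and $\psi_{2g}\cI_{g-1,n}$ by definition. It contains $\gamma_g\cI_{g-1,n}$ because $\gamma_g=D'\cdot D-D\cdot(D'-\gamma_g/D)$. By induction $M$ contains the products of $\bA_{g-1,n}$ with $\psi_{2g-1}$, $\psi_{2g}$ and $\gamma_g$. It therefore contains $\Res(fP_I\omega)$ for $\omega\in\Omega_{g-1}$ and $f\in(D,D')$. Since $\ZZ[u,z]/(D,D')$ has basis $1,z$, we get $\cI_{g-1,n}\subset M$, and so $M=\bA$. The count follows from $(1+q^3)^2-q^2(1+q)^2=(1-q^2)^2(1+q^2)$, which gives
\[\chi_{g,n}-(1+q^3)^2\chi_{g-1,n}=(1+q^2)\,q^{2g-2}(1+q)^{2g-2}\sum_Iq^{2\nu(I)}.\qedhere\]
\end{proof}

A generating set of an abelian group whose size is the rank is a basis. Applying this in each degree shows that $\cS_{g,n}(\ut)$ is a basis of $\bH$. Together with Lemma \ref{lem_span} and Proposition \ref{prop_wall}, this proves Theorem \ref{thm_main}.

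\begin{example}
For $\cR_{1,1}\cong S^2$ we have $P_\emptyset=\Phi/z$. The first relations are $2a+u$, $\psi_1$, $\psi_2$, $e_2+ua$ and $2e_2+ua$, and the basis is $1,a$. For $\cR_{0,5}$ the basis is
$$1;\qquad y_3,\ \ y_4,\ \ a+u-y_k\ (k=1,2,3),\ \ a+2u-y_1-y_2-y_3;\qquad y_3y_4.$$
\end{example}

\section{The Singular Moduli Spaces}

We now prove Theorem \ref{thm_singular}. Write $\cR=\cR_{g,n}(\ut)$ and $H=H^*(\cR)$. The circle acts freely off $Z$, so $H^*(\cR,Z)\cong H^*_{\U(1)}(V(\ut),Z)$. The sequences of the two pairs combine into an exact sequence
$$\cdots\to H^*(\cR)\to\bH\oplus\bigoplus_{I\in\cW}\Lambda\to\bigoplus_{I\in\cW}\Lambda[u]\xrightarrow{\ \partial\ }H^{*+1}(\cR)\to\cdots,$$
and so we have
\begin{equation}\label{extension}
0\to C\xrightarrow{\ \partial\ }H\to K\to0.
\end{equation}
Write $\bar x$ for the image in $K$ of $x\in H$. Then $x|_{Z_I}=\ev_I(\bar x)$ and $\partial c\cdot x=\partial(c\cdot x|_Z)$. In particular $\partial C$ has square zero. It remains to find a graded subring of $H$ mapping isomorphically onto $K$.

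\subsection{Action of Dehn Twists}

Fix $j\leq g$ and write $(A,B)=(S_{2j-1},S_{2j})$. The substitutions
$$(A,B)\mapsto(A,BA),\qquad(A,B)\mapsto(AB^{-1},B)$$
preserve $[A,B]$, so they act on $V(\ut)$ and on \eqref{extension}. Denote the two operators on cohomology by $f$ and $f'$, and put $\phi_j=ff'$. The substitutions come from Dehn twists in the $j$th handle. By \eqref{classes}, $f$ and $f'$ fix $u$, $a$, the $y_k$ and the $\psi$'s of the other handles. On the span of $\psi_{2j-1},\psi_{2j}$, and on that of $\eta_{2j-1},\eta_{2j}$, they act by elementary matrices which generate $\mathrm{SL}_2(\ZZ)$ and whose product has trace 1. They fix $\gamma$, and hence the $e_i$, because $\bH$ has no torsion.

Grade $\bA$ and $\Lambda[u]$ by $(\ZZ/2)^g$, the $j$th coordinate being the parity of the number of odd generators from the $j$th handle. This grading passes to $\bH$, $K$ and $C$. On their $j$-even parts $\phi_j=1$, and on their $j$-odd parts $\phi_j^2-\phi_j+1=0$. The polynomials $\phi-1$ and $\phi^2-\phi+1$ generate the unit ideal of $\ZZ[\phi]$, and the $\phi_j$ commute. So the generalized kernels of these polynomials give a decomposition $H=\bigoplus_{p\in(\ZZ/2)^g}H_p$, with exact sequences
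$$0\to C_p^{d-1}\to H_p^d\to K_p^d\to0.$$
Let $|p|$ be the sum of the coordinates of $p$. Then $K_p^d=0$ unless $|p|\equiv d\pmod 2$, and $C_p^{d-1}=0$ unless $|p|\equiv d-1\pmod 2$. This has two consequences. First, the $j$-even and $j$-odd parts of $H$ are exactly the kernels of $\phi_j-1$ and $\phi_j^2-\phi_j+1$. Second,
$$H'=\bigoplus_{|p|\equiv d}H_p^d$$
maps isomorphically onto $K$.

\subsection{The Ring Structure}

The next lemma shows that $H'$ is a subring, and so completes the proof of Theorem \ref{thm_singular}.

\begin{lemma}
$H_pH_{p'}\subset H_{p+p'}$.
\end{lemma}
\begin{proof}
Fix $j$. Multiplication by a $j$-even class commutes with $\phi_j$, so it preserves $j$-parity. We must show that a product of two $j$-odd classes is fixed by $\phi_j$.

Let $K_{\rm odd}$ be the $j$-odd part of $K$. If $\bar x\in K_{\rm odd}$, then $\ev_I(\bar x)$ lies in $\Lambda$ and is divisible by $u$, since $\ev_I(\psi_i)=u\eta_i$. So $x|_Z=0$, and $\partial C\cdot x=0$. The cup product therefore induces a bilinear map
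$$B_0:K_{\rm odd}\times K_{\rm odd}\to H,\qquad B_0(\bar x,\bar x')=xx',$$
which is equivariant for $f$ and $f'$.

We claim that $B_0((f-1)k,(f-1)k')=0$ for all $k,k'\in K_{\rm odd}$. Choose lifts $x,x'\in H$. On the open subset $\{A\neq-1\}$ of $\cR$, the maps
$$(A,B)\mapsto(A,B\exp(r\log A)),\qquad0\leq r\leq1,$$
are a homotopy from the identity to the first twist. So $fx-x$ vanishes on this subset. Let $\tilde f$ be the operator induced by $(A,B)\mapsto(A,-BA)$. In the same way, $\tilde fx'-x'$ vanishes on $\{A\neq1\}$. The two open sets cover $\cR$, so $(fx-x)(\tilde fx'-x')=0$. Changing the sign of $B$ tensors the family of bundles with a topologically trivial line bundle on $\Sigma$, and so leaves $\kappa$ unchanged. Since $\kappa$ is onto, $\tilde f=f$ on $\bH$. This proves the claim.

On $K_{\rm odd}$ the operators $f-1$ and $f'-1$ act as the off-diagonal matrix units, up to sign, of an action of the ring of $2\times2$ integer matrices. Hence $K_{\rm odd}=\ZZ^2\otimes K'$ for some group $K'$, with $f$ and $f'$ acting on the first factor. Fix $k,k'\in K'$ and put $B_1(v,v')=B_0(v\otimes k,v'\otimes k')$. By the claim, $B_1(v,v)=0$ when $v$ generates the image of $f-1$ in $\ZZ^2$. By equivariance, the same holds for every primitive $v$. So $B_1$ is alternating, and
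\[\phi_jB_1(v,v')=B_1(\phi_jv,\phi_jv')=B_1(v,v').\qedhere\]
\end{proof}

\begin{example}\label{ex_torsion}
For $\cR_{2,2}$ we have $\cW=\{\emptyset\}$ and $\ell_\emptyset=0$. In degree 5 the target of $\ev$ is $u^2\Lambda^1\oplus u\Lambda^3$, and the image is spanned by the $u^2\eta_j$ and the $2u\theta\eta_j$. Since $\theta\Lambda^1=\Lambda^3$, the torsion subgroup of $H^6(\cR_{2,2})$ is $(\ZZ/2)^4$.
\end{example}

\section{The Case $g=0$}

In this section $g=0$ and all weights are $1/4$.

\subsection{An Odd Number of Points}

Let $n=2m+1\geq3$. In $\bA[\frac12]$ put
$$\delta_k=\tfrac12u-y_k\quad(k\in[n]),\qquad\alpha=2a+\sum_k\delta_k,\qquad\beta=-\tfrac14u^2=-\delta_k^2,$$
and write $\delta^M=\prod_{k\in M}\delta_k$. Street's polynomials are defined by $r_0=1$, $r_1=\alpha$ and $r_{i+1}=\alpha r_i-i^2\beta r_{i-1}$. His relations are $\delta_k^2=-\beta$ and $r_{m-|M|}\delta^M=0$ for $|M|\leq m$.

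\begin{remark}
Our $r_i$ is $r_{0,2i+1}$ in \cite{Street}, where the first relation is printed as $\delta_k^2=\beta$. The sign matters over $\QQ$, since the intersection form of $\cR_{0,5}$ is indefinite.
\end{remark}

\begin{cor}
The classes $\rho_i=r_i/i!$ lie in $\bA[\frac12]$. The products $\rho_i\beta^b\delta^M$ with $i+b+|M|<m$ are a basis of $H^*(\cR_{0,n};\ZZ[\frac12])$, and all the other such products vanish. Street's generators and relations present $H^*(\cR_{0,n};\mathbb F_p)$, for an odd prime $p$, if and only if $p\geq m$.
\end{cor}
\begin{proof}
Write $\delta=\delta_n$, and introduce formal variables $w$ and $x$ by $z+\delta=\delta\coth(2\delta w)$ and $x=\tanh(\delta w)/\delta$. Put $c=\cosh(\delta w)=(1+\beta x^2)^{-1/2}$ and $Y=\sinh(2\delta w)/\delta=2xc^2$. Then
$$D=Y^{-2},\qquad z+u-y_k=e^{2\delta_kw}/Y,\qquad dz=-2D\,dw,\qquad dw=c^2dx,$$
and $\Phi=e^{2aw}$ by \eqref{ode}. The series $R=e^{\alpha w}c$ satisfies $(1+\beta x^2)\,dR/dx=(\alpha-\beta x)R$, so $R=\sum\rho_ix^i$. On the other hand,
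$$R=\Phi\,c^{n+1}\prod_k(1+\delta_kx),\qquad z^{-1}=2x(1-\delta x)^{-2}.$$
So $\rho_i$ is $2^ie_i$ plus a $\bB[\frac12]$-combination of earlier $e_j$. Thus the $\rho_i\beta^b\delta^M$ are a basis of $\bA[\frac12]$.

For each $J\subset[n]$ with $|J|\equiv m+1\pmod2$ there is a type $\tau=(\lambda,J)$ with $2\lambda+|J|=m+1$. Its slope is $1/4$. Put $\epsilon_k=1$ for $k\in J$ and $\epsilon_k=-1$ otherwise. The relation attached to $\tau$ is
$$\Res Q_\tau=2\Res_{w=0}\ e^{(\alpha+\sum\epsilon_k\delta_k)w}\,Y^{-m-1}\,dw.$$
Fix $M$ with $|M|\leq m$, multiply by $\prod_{k\in M}\epsilon_k$, and sum over $J$. The factor $e^{\sum\epsilon_k\delta_kw}$ is replaced by
$$2^{n-1}c^n\bigl(\delta^Mx^{|M|}\pm\delta^{[n]\setminus M}x^{n-|M|}\bigr).$$
The second term contributes no residue, since $n-|M|\geq m+1$. The first gives a nonzero multiple of $\rho_{m-|M|}\delta^M$. As $\bH$ has no torsion, Street's relations hold in $\bH[\frac12]$.

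These relations imply $r_i\beta^b\delta^M=0$ whenever $i+b+|M|\geq m$. In the case of equality, use induction on $b$ and $\beta\delta^M=-\delta_k\delta^{M\cup\{k\}}$ for $k\notin M$. For a larger sum, use the recursion for $r_i$, or divisibility if $i=0$. So the products in the statement span $\bH[\frac12]$. With $Q=q^2$, their generating function is
$$\sum_{j\leq m}\binom nj\frac{Q^j(1-Q^{m-j})(1-Q^{m-j+1})}{(1-Q)(1-Q^2)}=\frac{(1+Q)^n-2^{n-1}Q^m(1+Q)}{(1-Q)(1-Q^2)}=\chi_{0,n}.$$
So they are a basis. The same induction shows that the $\ZZ[\frac12]$-algebra defined by Street's presentation is spanned by the $r_i\beta^b\delta^M$ with $i+b+|M|<m$. It therefore maps injectively to $\bH[\frac12]$, by a diagonal matrix whose entries are $0!,\ldots,(m-1)!$ with repetitions. This matrix is invertible modulo $p$ exactly when $p\geq m$.
\end{proof}

\subsection{An Even Number of Points}

\begin{cor}
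For $m\geq1$, the ring $H^*(\cR_{0,2m};\ZZ)$ has no torsion. Its even part is $K$, and the product of an odd class with any class of positive degree is zero. We have $b_1=0$ and
$$b_{2k+1}=\sum_{k<j<m}\binom{2m-1}{j}\qquad(k\geq1).$$
\end{cor}
\begin{proof}
Here $\Lambda=\ZZ$, so by Theorem \ref{thm_singular} it is enough to compute $C$. Put $N=2m-1$. The set $\cW$ consists of the $2^{N-1}$ sets $I\subset[N]$ with $|I|\equiv m-1\pmod2$. Setting $u=1$, regard $\ell_I$ and the $\ev_I(y_j)$ as functions $\ell$ and $y_j$ on $\cW$. They satisfy $y_j^2=y_j$ and $\sum y_j=2\ell+m$, and $e_i$ becomes $\binom\ell i$ by \eqref{evPhi}. Thus $C^0=0$ and $C^{2k}=\ZZ^\cW/G_k$ for $k\geq1$, where $G_k$ is spanned by the $\binom\ell i\prod_{j\in M}y_j$ with $i+|M|\leq k$. Since $d_{\tau_I}=m-1$, Lemma \ref{lem_key} for $\ut^+$ shows that $G_{m-1}=\ZZ^\cW$.

Consider the graded ring $\bigoplus G_k/G_{k-1}$ as an algebra over the divided power algebra $\Gamma$ spanned by the $\binom\ell i$. In it $y_j^2=0$, and the $r$th elementary symmetric function of the $y_j$ equals $\binom{2\ell+m}r=2^r\binom\ell r$. So its quotient by the positive part of $\Gamma$ is generated by the $y_j$, and there $\prod_j(1+y_jx)=1$.

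Call $M\subset[N]$ \emph{standard} if $|M\cap[l]|\leq l/2$ for all $l$. The standard monomials span this quotient, by a well-known straightening argument. If $M$ is not standard, then $M_0=M\cap[2r-1]$ has $r$ elements for some $r$. The set $M_1=M_0\cup\{2r,\ldots,N\}$ has a complement of size $r-1$, and
$$\prod_{j\in M_1}(1+y_jx)=\prod_{j\notin M_1}(1-y_jx).$$
The coefficient of $x^r$ rewrites $\prod_{j\in M_0}y_j$, and so $\prod_{j\in M}y_j$, using monomials of larger index sum.

There are $\binom Nr-\binom N{r-1}$ standard sets of size $r<m$. The standard monomials generate the graded ring over $\Gamma$, so $G_k/G_{k-1}$ is generated by $\binom Nk$ elements for $k<m$. Altogether we get $\sum_{k<m}\binom Nk=2^{N-1}$ generators of $\ZZ^\cW$, which must be a basis. Hence $\ZZ^\cW/G_k$ is free of the stated rank.
\end{proof}

\appendix
\section{The Riemann--Roch Computation}

We prove \eqref{addition} and Lemma \ref{lem_grr}. Both are polynomial identities over $\QQ$ in $u$, $a$, the $\psi_j$ and the $\xi_j$; for the lemma this follows from the Riemann--Roch theorem and \eqref{classes}. The substitutions $a\mapsto\ell u+2\theta$, $\psi_j\mapsto u\eta_j$, for $\ell\in\ZZ$, are jointly injective. Indeed, if $\ell$ is a variable and $u$ is inverted, the substitution is an invertible change of variables. So it is enough to check the identities on the split families \eqref{split}, where $\gamma=u^2\theta$.

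\vspace{8pt}
\noindent\textbf{The Generating Function.} The recursion \eqref{recursion} is equivalent to
\begin{equation}\label{ode}
D^2\,\frac{d\Phi}{dz}=-(aD+\gamma)\Phi.
\end{equation}
Using $D'^2=4D+u^2$, one checks that on a split family the solution with constant term 1 is
\begin{equation}\label{evPhi}
\Phi=(1+u/z)^\ell\exp(\theta D'/D).
\end{equation}
With $p=1+us$ this reads $e(s)=p^\ell\exp(\theta(p-p^{-1})/u)$. If $p'=1+us'$ and $p''=1+us''$, then $p''=pp'$, and
$$(p-1/p)+(p'-1/p')-(p''-1/p'')=-(p-1)(p'-1)(p''-1)/p''.$$
So $e(s)e(s')=e(s'')\exp(-\gamma ss's''/(1+us''))$. This is \eqref{addition}, since $\gamma_j^2=0$.

\vspace{8pt}
\noindent\textbf{The Index Bundle.} For a class $\zeta=\sum\zeta_jh_j$, with $\zeta_j$ of degree 1, write $\theta(\zeta)=\sum_j\zeta_{2j-1}\zeta_{2j}$. If $\cM$ is a family of line bundles on $\Sigma$ with $c_1(\cM)=v+\zeta+d\sigma$, the Riemann--Roch theorem gives $\mathrm{ch}(-\pi_!\cM)=e^v(g-1-d+\theta(\zeta))$. Therefore
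\begin{equation}\label{line}
c_z(-\pi_!\cM)=(z+v)^{g-1-d}\exp\bigl(\theta(\zeta)/(z+v)\bigr).
\end{equation}
Apply this to $\cL^{-1}\cM_1$ and $\cL^{-1}\cM_2$, with $\xi=\sum\xi_jh_j$. The product is
$$D^{g-1+\lambda}(1+u/z)^\ell\exp\Bigl(\frac{\theta(\eta-\xi)}z+\frac{\theta(\eta+\xi)}{z+u}\Bigr)=\Phi D^{\lambda-1}\prod_{j=1}^gD\exp(N_j/D),$$
where $N_j=D'\xi_{2j-1}\xi_{2j}-\psi_{2j-1}\xi_{2j}-\xi_{2j-1}\psi_{2j}$. Since $N_j^2=-2\gamma_j\xi_{2j-1}\xi_{2j}$ and $N_j^3=0$, this is the formula of Lemma \ref{lem_grr}.

\end{document}
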